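\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\def\R{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal decay for the k-generalized KdV equation]{Optimal decay properties of solutions to the k-generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a tail estimate to prove that, for every $k\ge1$ and $s>0$, a real solution of the k-generalized KdV equation with data in $L^2(|x|^s\,dx)$ remains in this space if and only if it lies in $H^s$. For the KdV and modified KdV equations we also determine the size of the weighted norm at all times, up to constants that depend only on $s$.
\end{abstract}

\maketitle

\section{Introduction}

We study real valued solutions of the initial value problem
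\begin{equation}\label{gkdv}
\left\{\begin{array}{l}
\partial_tu+\partial_x^3u+\mu\,\partial_x(u^{k+1})=0,\\
u(x,0)=u_0(x),\quad x\in\R,
\end{array}\right.
\end{equation}
where $k\ge1$ is an integer and $\mu=\pm1$. The cases $k=1$ and $k=2$ are the Korteweg-de Vries equation (KdV) and the modified KdV equation (mKdV), which are integrable. Bourgain in \cite{Bo} proved that KdV is globally well-posed in $L^2$, and Killip and Visan in \cite{KV} reached $H^{-1}$. Kenig, Ponce, and Vega in \cite{KPV1} solved mKdV in $H^s$ for $s\ge\frac14$. Harrop-Griffiths, Killip, and Visan in \cite{HKV} extended its flow continuously to all $s>-\frac12$. Local well-posedness holds for $s>-\frac16$ when $k=3$ by work of Gr\"unrock \cite{Gr}, and down to the scaling index $\frac{k-4}{2k}$ when $k\ge4$ by \cite{KPV1}. Put
\[
s_k\equiv\max\Big\{0,\frac{k-4}{2k}\Big\},\qquad Z^{s',s}\equiv H^{s'}\cap L^2(|x|^s\,dx).
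\]
A \emph{solution} will mean one given by these results, with $u_0\in H^{s_k}$. Its maximal lifespan is denoted by $I$, and $I=\R$ if $k\le3$.

Kato in \cite{Ka} showed that the flow preserves $Z^{s,s}$ when $s$ is an even integer. Nahas in \cite{N} obtained persistence in $Z^{s',s}$, $0<s\le s'$, for $k=2$ with $s'\ge\frac14$, and for $k\ge4$. He left the remaining powers as an open question. Fonseca, Linares, and Ponce simplified his proof in \cite{FLP}. For $k=1,3$, Nahas and Ponce in \cite{NP} proved persistence in $Z^{s,s}$ when $s\ge1$, but lost an $\varepsilon$ in the weight when $s<1$. Castro, Esfahani, and Zhapsarbayeva in \cite{CEZ} treat $k=3$ for some $s'>\frac1{12}$ and $s<s'$, and they record a result of Mu\~noz-Garc\'ia for $k=1$, $s'>\frac34$.

In the opposite direction, Isaza, Linares, and Ponce in \cite{ILP} proved that a KdV solution which is in $L^2(|x|^s\,dx)$ at two times belongs to $H^s$, and indicated that their method should apply to other powers. Mu\~noz and Pastor in \cite{MP} proved this for mKdV solutions in $H^{1/4}$.

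Our main result settles both directions for all $k$ and $s$.

\begin{thm}\label{main}
Let $k\ge1$ and $s>0$. Let $u$ be a solution of \eqref{gkdv}, and let $t_0<t_1$ belong to $I$. The following are equivalent:
\begin{enumerate}
\item[(a)] $u(t_0)\in Z^{s,s}$;
\item[(b)] $u\in C(I;Z^{s,s})$;
\item[(c)] $\displaystyle\int_0^\infty x^su^2(x,t_0)\,dx+\int_{-\infty}^0|x|^su^2(x,t_1)\,dx<\infty$.
\end{enumerate}
Moreover, if $s'\ge\max\{s,s_k\}$, $u_0\in Z^{s',s}$, and $J\subset I$ is a compact interval, then the data-to-solution map is continuous from a neighborhood of $u_0$ in $Z^{s',s}$ to $C(J;Z^{s',s})$.
\end{thm}

Thus, for $s'\ge s_k$ and $s>0$, the problem \eqref{gkdv} is well-posed in $Z^{s',s}$ if and only if $s\le s'$, and globally so when $k\le3$. Indeed, if $s>s'$, then compactly supported data in $H^{s'}\setminus H^s$ leave the space immediately.

In the integrable cases the equivalence has a scale invariant form, valid for all times.

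\begin{thm}\label{sharp}
Let $k\in\{1,2\}$, $s>0$, $u_0\in L^2$, and $c\equiv\|u_0\|_2^{4k/(4-k)}$. For every $t\ne0$,
\begin{multline*}
\int_\R(c|t|+|x|)^s\big(u_0^2(x)+u^2(x,t)\big)\,dx\\
\approx\int_\R(c|t|+|x|)^su_0^2(x)\,dx+|t|^s\|D_x^su_0\|_2^2,
\end{multline*}
with constants that depend only on $s$. If either side is finite, so is the other.
\end{thm}

In particular $\int|x|^su^2\,dx=O(|t|^s)$ as $|t|\to\infty$ for data in $Z^{s,s}$, and solitons attain this rate. The term $c|t|$ cannot be dropped, because the focusing mKdV has breathers that are periodic in time \cite{W1}. We do not obtain an analogue of Theorem \ref{sharp} for $k\ge3$.

The main difficulty is mKdV with $s<\frac14$. There the flow is not uniformly continuous (see \cite{CCT}, \cite{KPV3}), so the contraction arguments of \cite{N} and \cite{FLP} are unavailable. We avoid commuting weights with the linear flow, and prove instead that
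\[
\int_{|x|>R}u^2(x,t)\,dx\lesssim\int_{|x|>R/2}u_0^2\,dx+\int_\R\min\Big\{1,\frac{T\langle\xi\rangle^2}{R}\Big\}|\hat u_0|^2\,d\xi
\]
for $0\le t\le T$. To do so we compare $u$ with a function $v$ that behaves like the part of $u$ with frequencies below $(R/T)^{1/2}$, and whose square obeys an exact conservation law.

For $k\ge3$, $v$ is the solution with truncated data, as in the nonlinear interpolation of Tartar \cite{Ta} and Bona and Scott \cite{BS}. For $k=1$ it comes from Gardner's transformation \cite{MGK}, and for $k=2$ from Wadati's B\"acklund transformation \cite{W2}. These transformations are classical. The idea of using the spectral parameter in a local conservation law as a frequency threshold is taken from \cite{KV} and \cite{HKV}, where it yields local smoothing and tightness; see also \cite{BK}.

In Section 2 we prove a one-sided estimate and deduce that decay forces regularity. The tail estimate is proved in Section 3, and both theorems in Section 4. Two interpolation lemmas are proved in Appendix A.

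We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Integrals without limits are over $\R$. We put $\langle x\rangle\equiv(1+x^2)^{1/2}$, $x_\pm\equiv\max\{\pm x,0\}$, $(D_x^sf)^\wedge\equiv|\xi|^s\hat f$, and
\[
e_j(f)\equiv\sum_{i=0}^j(\partial_x^if)^2 .
\]

\section{One-Sided Persistence Result}

We first collect the facts that we need from the Cauchy theory.

\begin{thm}\label{exist}
Let $u$ be a solution, and let $J\subset I$ be a compact interval containing $0$.
\begin{enumerate}
\item[(i)] The $L^2$ norm is conserved. If $s'\ge s_k$ and $u(t)\in H^{s'}$ for one $t$, then $u\in C(I;H^{s'})$, and the data-to-solution map is defined and continuous from a neighborhood of $u_0$ in $H^{s'}$ to $C(J;H^{s'})$. Schwartz data give Schwartz solutions.
\item[(ii)] If $k=3$, this map is Lipschitz from bounded subsets of $L^2$ to $C(J;L^2)$. If $k\ge4$, it is continuous from a neighborhood of $u_0$ in $H^{s_k}$ to $L_x^{5k/4}L_J^{5k/2}$.
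\item[(iii)] If $k\le2$, $\|u_0\|_2\le1$, and $s\ge0$, then $\|u(t)\|_{H^s}\le C_s\|u_0\|_{H^s}$ for all $t$.
\end{enumerate}
\end{thm}

For (i) and (ii) see \cite{Bo}, \cite{HKV}, \cite{Gr}, and \cite{KPV1}, \cite{FP}, for $k=1,2,3$, and $k\ge4$ respectively, and \cite{Ka} for Schwartz data. Part (iii) is due to Koch and Tataru \cite[Theorem 1.1 and Section 9]{KT} for data small in $L^2$, and follows as stated after a fixed rescaling.

The equation is invariant under translations, under $(x,t)\mapsto(-x,-t)$, and under the scaling
\begin{equation}\label{scale}
u\mapsto\lambda^{2/k}u(\lambda x,\lambda^3t),
\end{equation}
which multiplies the $L^2$ norm by $\lambda^{(4-k)/2k}$. By taking $\lambda$ small, we can place any compact forward time interval in the following setting.

\medskip\noindent\textbf{Convention.} \emph{We fix a solution $u$ and $T\ge1$ with $[0,T]\subset I$, and put $X\equiv\langle x/T\rangle$. If $k\le2$, we assume $\|u_0\|_2<1$, and constants are independent of $u$ and $T$. If $k\ge3$, constants may depend on $u$ and $T$.}
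\medskip

Schwartz solutions satisfy Kato's identity \cite{Ka},
\begin{equation}\label{kato}
\partial_t(u^2)+\partial_x^3(u^2)=\partial_x\Big(3u_x^2-\frac{2\mu(k+1)}{k+2}u^{k+2}\Big).
\end{equation}
We use it together with two interpolation lemmas. Call a smooth weight $\psi>0$ of at most polynomial growth \textbf{admissible} if $|\psi^{(i)}|\le C_i\psi$ for all $i$. In the first lemma the constants depend on $\psi$ only through the $C_i$.

\begin{lemm}\label{gn}
Let $\psi$ be admissible, let $f$ be a real Schwartz function, and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] On bounded subsets of $H^{s_k}$ we have $\int\psi|f|^{k+2}\lesssim\int\psi\,e_1(f)$. On precompact subsets of $H^{s_k}$, and on bounded subsets of $L^2$ if $k\le3$,
\[
\int\psi|f|^{k+2}\le\varepsilon\int\psi f_x^2+C_\varepsilon\int\psi f^2 .
\]
\item[(ii)] If $\|f\|_2\le1$, $d\ge2$, and $a_1+\dots+a_d+\frac{d-2}2<2n$, then
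\[
\Big|\int\psi\prod_{l=1}^d\partial_x^{a_l}f\Big|\le\varepsilon\int\psi(\partial_x^nf)^2+C_\varepsilon\int\psi f^2 .
\]
\end{enumerate}
\end{lemm}

\begin{lemm}\label{interp}
The following hold uniformly in $T\ge1$.
\begin{enumerate}
\item[(i)] If $s\ge1$ and $\varepsilon>0$, then
\[
\int X^{s-1}e_1(f)\le\varepsilon\int X^sf^2+C_\varepsilon\|f\|_{H^s}^2 .
\]
\item[(ii)] If $m\ge s>0$, $m$ is an integer, and $f\in H^m_{loc}$, then
\[
\|f\|_{H^s}^2\lesssim\int X^sf^2+\int X^{s-m}e_m(f).
\]
\end{enumerate}
\end{lemm}

For $y\in\R$, let $\Theta_y(x)\equiv(1+e^{-(x-y)/T})^{-1}$. Then
\begin{equation}\label{theta}
0<\Theta_y'\le T^{-1}\Theta_y,\qquad|\Theta_y^{(i)}|\le C_i\Theta_y'\quad(i\ge1).
\end{equation}
So $\Theta_y$ and $\Theta_y'$ are admissible, uniformly in $y$ and $T$. Estimates of the next type go back to \cite{Ka}. What matters here is the uniformity in $T$ when $k\le2$.

\begin{prop}\label{oneside}
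Let $j\ge0$ be an integer and $u\in C([0,T];H^j)$. For $0\le a\le b\le T$ and $y\in\R$,
\begin{equation}\label{right}
\int\Theta_ye_j(u(b))\,dx+\int_a^b\!\!\int\Theta_y'e_{j+1}(u)\,dx\,dt\lesssim\int\Theta_ye_j(u(a))\,dx .
\end{equation}
\end{prop}

\begin{proof}
Approximate $u$ in $C([0,T];H^{\max\{j,s_k\}})$ by a sequence of Schwartz solutions. Their values form a precompact set in $H^{\max\{j,s_k\}}$, so the constants below are uniform along the sequence. By weak lower semicontinuity we may therefore assume that $u$ is Schwartz.

Write $\Theta=\Theta_y$. We will find $E(t)\approx\int\Theta e_j(u(t))$ such that
\begin{equation}\label{gron}
E'+\int\Theta'(\partial_x^{j+1}u)^2\le CT^{-1}E .
\end{equation}
Since $\int\Theta'e_j(u)\lesssim T^{-1}E$, Gronwall's inequality then gives \eqref{right}.

\emph{Case $j=0$:} Take $E=\int\Theta u^2$. By \eqref{kato}, \eqref{theta}, and Lemma \ref{gn}(i) with $\psi=\Theta'$,
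\begin{equation}\label{zero}
\frac d{dt}\int\Theta u^2+2\int\Theta'u_x^2\le C\int\Theta'u^2\le CT^{-1}\int\Theta u^2 .
\end{equation}

\emph{Case $j\ge1$, $k\le2$:} The polynomial conservation laws of KdV and mKdV (see \cite{MGK}, \cite{KMGZ}) can be written as
\begin{equation}\label{law}
\partial_t\big((\partial_x^ju)^2+P_j\big)+\partial_x^3\big((\partial_x^ju)^2\big)=\partial_x\big(3(\partial_x^{j+1}u)^2+Q_j\big).
\end{equation}
Here $P_j$ and $Q_j$ are linear combinations of monomials $\prod_{l=1}^d\partial_x^{a_l}u$ with $d\ge3$, and $\sum a_l+\frac2k(d-2)$ equals $2j$ for $P_j$ and $2j+2$ for $Q_j$. As $\frac2k>\frac12$, Lemma \ref{gn}(ii) applies to $P_j$ with $n=j$, and to $Q_j$ with $n=j+1$. It also applies to $(\partial_x^iu)^2$ for $i<n$. Hence, for a large constant $B$,
\[
E\equiv\int\Theta\big((\partial_x^ju)^2+P_j+Bu^2\big)\approx\int\Theta e_j(u),
\]
and
\[
\frac d{dt}\int\Theta\big((\partial_x^ju)^2+P_j\big)\le-2\int\Theta'(\partial_x^{j+1}u)^2+C\int\Theta'u^2 .
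\]
Adding $B$ times \eqref{zero} gives \eqref{gron}.

\emph{Case $j=1$, $k\ge3$:} The energy law has the form \eqref{law}, with
\[
P_1=-\tfrac{2\mu}{k+2}u^{k+2},\qquad Q_1=2\mu u^{k+1}u_{xx}+u^{2k+2}-2\mu(k+1)u^ku_x^2 .
\]
Since $u$ is bounded, $|P_1|\lesssim u^2$ and $|Q_1|\le u_{xx}^2+Ce_1(u)$. So the same choice of $E$ satisfies \eqref{gron}.

\emph{Case $j\ge2$, $k\ge3$:} Take $E=\int\Theta e_j(u)$. For $i\le j$ and $q=\partial_x^iu$,
\[
\frac d{dt}\int\Theta q^2+3\int\Theta'q_x^2=\int\Theta'''q^2-2\mu\int\Theta q\,\partial_x^{i+1}(u^{k+1}).
\]
The derivatives of $u$ of order at most $j-1$ are bounded. The term of the last integral that contains $q_x$ is a multiple of $\int(\Theta u^k)_xq^2$, so it is $O(E)$. In every other term of $\partial_x^{i+1}(u^{k+1})$ all factors have order at most $j$, and all but one have order at most $\lfloor(j+1)/2\rfloor\le j-1$. These terms also contribute $O(E)$.
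\end{proof}

We now iterate this estimate on nested time intervals, following the scheme of \cite{ILP} and \cite{MP}.

\begin{prop}\label{converse}
Let $s>0$, and suppose that
\[
M\equiv\int(1+x_+/T)^su_0^2\,dx+\int(1+x_-/T)^su^2(x,T)\,dx<\infty .
\]
Then there is $t_*\in[0,T]$ such that $\|u(t_*)\|_{H^s}^2+\int X^su^2(t_*)\lesssim M$.
\end{prop}

\begin{proof}
Suppose that $u\in C([0,T];H^j)$. Applying Proposition \ref{oneside} to $u(-x,T-t)$ gives
\begin{equation}\label{left}
\int(1-\Theta_y)e_j(u(a))+\int_a^b\!\!\int\Theta_y'e_{j+1}(u)\lesssim\int(1-\Theta_y)e_j(u(b)).
\end{equation}
For $r>0$, let $\omega(y)\equiv T^{-1}\langle y/T\rangle^{r-1}$, and
\[
W_+\equiv\int_0^\infty\Theta_y\,\omega(y)\,dy,\qquad W_-\equiv\int_{-\infty}^0(1-\Theta_y)\,\omega(y)\,dy .
\]
Rescaling $x$ and $y$ by $T$, we see that
\[
W_\pm\lesssim(1+x_\pm/T)^r,\quad W_++W_-\approx X^r,\quad\int\Theta_y'\,\omega(y)\,dy\approx T^{-1}X^{r-1}.
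\]
Integrate \eqref{right} against $\omega$ over $y>0$, and \eqref{left} over $y<0$, on the intervals $[a,t]$, $[t,b]$, and $[a,b]$. This yields
\begin{multline}\label{step}
\sup_{a\le t\le b}\int X^re_j(u(t))+\frac1T\int_a^b\!\!\int X^{r-1}e_{j+1}(u)\\
\lesssim\int(1+x_+/T)^re_j(u(a))+\int(1+x_-/T)^re_j(u(b)).
\end{multline}

Let $m=\lceil s\rceil$. We claim that for each $0\le j<m$ we have $u\in C([0,T];H^j)$, and that there is an interval $[a_j,b_j]$, of length at least $3^{-j}T$, for which the right side of \eqref{step} with $r=s-j$ is $O(M)$. For $j=0$ take $[0,T]$.

Given the claim for $j$, \eqref{step} provides a time $a_{j+1}$ in the first third of $[a_j,b_j]$, and a time $b_{j+1}$ in the last third, at which
\[
\int X^{s-j-1}e_{j+1}(u)\lesssim M .
\]
If $j+1<m$, the exponent $s-j-1$ is positive. Then $u(a_{j+1})\in H^{j+1}$, and the claim for $j+1$ follows from Theorem \ref{exist}(i).

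The last step gives a time $t_*=a_m$ with $\int X^{s-m}e_m(u(t_*))\lesssim M$. The first step gives $\int X^su^2(t_*)\lesssim M$. Lemma \ref{interp}(ii) completes the proof.
\end{proof}

\section{Estimating a Tail}

For $N\ge1$, let
\[
K_N(f)\equiv\big\|\min\{\langle\xi\rangle,N\}\hat f\,\big\|_2 .
\]
Let $\Pi_N$ be the Fourier multiplier with symbol $p(\xi/N)$, where $p\in C_0^\infty(\R)$ is even, $0\le p\le1$, and $p=1$ on $[-1,1]$. The next lemma constructs the comparison function described in the introduction.

\begin{lemm}\label{compare}
There are $N_0\ge1$ and a neighborhood $\mathcal V$ of $u_0$ in $H^{s_k}$ with the following property. If $w$ is a Schwartz solution with $w(0)=f\in\mathcal V$, and $N\ge N_0$, then there are a real $v\in C^1([0,T];H^3)$ and a function $F$ such that
\begin{equation}\label{vlaw}
\partial_t(v^2)+\partial_x^3(v^2)=\partial_xF,
\end{equation}
and for $0\le t\le T$,
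\begin{equation}\label{vbound}
N^2\|w(t)-v(t)\|_2^2+\|v(t)\|_2^2+\|F(t)\|_1\lesssim K_N(f)^2 .
\end{equation}
If $k\le2$, then $N_0$ is an absolute constant and $\mathcal V$ is the open unit ball of $L^2$.
\end{lemm}

\begin{proof}
\emph{Case $k\ge3$:} Let $\mathcal U$ be the open ball in $H^{s_k}$ with center $u_0$ and small radius $2\delta$. Solutions with data in $\mathcal U$ exist on $[0,T]$ and are uniformly bounded in $H^{s_k}$. We claim that any two Schwartz solutions with data in $\mathcal U$ satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|w_1(t)-w_2(t)\|_2\lesssim\|w_1(0)-w_2(0)\|_2 .
\end{equation}
For $k=3$ this is Theorem \ref{exist}(ii). For $k\ge4$, recall from \cite{KPV1} and \cite{KPV2} (see also \cite{FP}) that if $\partial_tq+\partial_x^3q=\partial_xG$ on a compact interval $J$, then
\[
\|q\|_{L_J^\infty L_x^2}+\|q\|_{L_x^5L_J^{10}}\lesssim\|q(\min J)\|_2+\|G\|_{L_x^1L_J^2}.
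\]
Split $[0,T]$ into finitely many intervals $J$ on which $\|u\|_{L_x^{5k/4}L_J^{5k/2}}\le\varepsilon$. If $\delta$ is small, $w_1$ and $w_2$ obey the same bounds with $2\varepsilon$. For $q=w_1-w_2$, the H\"older inequality gives
\[
\|w_1^{k+1}-w_2^{k+1}\|_{L_x^1L_J^2}\lesssim\varepsilon^k\|q\|_{L_x^5L_J^{10}}.
\]
For small $\varepsilon$ this term can be absorbed, and \eqref{lip} follows by iterating over the intervals.

Let $\mathcal V$ be the concentric ball of radius $\delta$. Choose $N_0$ so that $\|\Pi_Nu_0-u_0\|_{H^{s_k}}<\delta$ for $N\ge N_0$. Then $\Pi_Nf\in\mathcal U$, and we let $v$ be the solution with data $\Pi_Nf$. By \eqref{lip},
\[
N\|w(t)-v(t)\|_2\lesssim N\|f-\Pi_Nf\|_2\le K_N(f).
\]
Now apply \eqref{lip} to $v$ and its translate by a small $y$, divide by $|y|$, and let $y\to0$. With conservation of the $L^2$ norm, this gives $\|v(t)\|_{H^1}\lesssim\|\Pi_Nf\|_{H^1}\lesssim K_N(f)$. Identity \eqref{kato} supplies $F$, and $\|F\|_1\lesssim\|v\|_{H^1}^2$ by Lemma \ref{gn}(i).

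\emph{Case $k\le2$:} After dividing $w$ by $-3\mu$ or $\sqrt2$, we may assume that $\|f\|_2\le1$ and
\[
w_t+w_{xxx}-6ww_x=0\qquad\text{or}\qquad w_t+w_{xxx}+6\mu w^2w_x=0,
\]
respectively. When $k=2$, let $S=\sin$ if $\mu=1$ and $S=\sinh$ if $\mu=-1$. Put $h\equiv S^2$ and $g\equiv NSS'$. Then
\begin{equation}\label{trig}
h''=2(1-2\mu h),\qquad g''=-4\mu g,\qquad g^2=N^2h(1-\mu h).
\end{equation}
Let $\Phi(z)\equiv N^{-2}z^2$ if $k=1$, and $\Phi(z)\equiv g(z/N)-z$ if $k=2$. In both cases $\Phi(0)=0$, and $|\Phi'(z)|\lesssim N^{-2}|z|^k$ for $|z|\le N$. At each time we solve
\begin{equation}\label{back}
w=z+N^{-1}z_x+\Phi(z).
\end{equation}

The operator $A_N\equiv(1+N^{-1}\partial_x)^{-1}$ is convolution with $Ne^{-Nx}1_{\{x>0\}}$. Its norm is at most $1$ on $L^2$, and at most $(N/2)^{1/2}$ from $L^2$ to $L^\infty$. If $|z|\le2N^{1/2}$ and $N$ is large, then
\begin{equation}\label{small}
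|\Phi'(z)|\le CN^{-1}\le\tfrac12 .
\end{equation}
So $z\mapsto A_N(w-\Phi(z))$ is a contraction, in the $L^2$ metric, on the set
\[
\{z:\ \|z\|_2\le2\|f\|_2,\ \|z\|_\infty\le2N^{1/2}\}.
\]
Its fixed point solves \eqref{back}, and satisfies $\|z\|_\infty\le(2N)^{1/2}$. By \eqref{small}, it is the only $L^2$ solution bounded by $2N^{1/2}$. Differentiating \eqref{back} shows that $z\in H^n$ for all $n$.

The linearization $\mathcal L\equiv1+N^{-1}\partial_x+\Phi'(z)$ is invertible from $H^1$ to $L^2$ by \eqref{small}, and hence from $H^{n+1}$ to $H^n$. The implicit function theorem now gives $z\in C^1([0,T];H^n)$ for all $n$.

If $k=1$, put $v=z$. Gardner's identity reads
\[
\mathcal L\big(z_t+z_{xxx}-6(z+N^{-2}z^2)z_x\big)=w_t+w_{xxx}-6ww_x=0 .
\]
Since $\mathcal L$ is injective, the expression in parentheses vanishes. Multiplying it by $2z$ gives \eqref{vlaw}, and squaring \eqref{back} and integrating gives a formula for $\mathcal E\equiv N^2\int(w^2-v^2)$:
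\begin{equation}\label{F1}
F=3z_x^2+4z^3+3N^{-2}z^4,\qquad\mathcal E=\int\big(z_x^2+2z^3+N^{-2}z^4\big).
\end{equation}

If $k=2$, put $\theta=z/N$ and $v=NS(\theta)$. Below, $g$, $h$, and their primed derivatives are evaluated at $\theta$. We have $w=\theta_x+g$ and $N\mathcal L=\partial_x+g'$. By \eqref{trig},
\[
\partial_x^3g=g'\theta_{xxx}-12\mu g\theta_x\theta_{xx}-4\mu g'\theta_x^3 .
\]
Using this to eliminate $g'\theta_{xxx}$, we find
\begin{multline*}
(\partial_x+g')\big(\theta_t+\theta_{xxx}+2\mu\theta_x^3+6\mu g^2\theta_x\big)\\
=w_t+w_{xxx}+6\mu(\theta_x+g)^2(\theta_{xx}+g'\theta_x)=0 .
\end{multline*}
Therefore $\theta_t+\theta_{xxx}=-2\mu\theta_x^3-6\mu g^2\theta_x$. Since $h'''=-4\mu h'$,
\begin{align*}
\partial_th+\partial_x^3h&=3h''\theta_x\theta_{xx}-6\mu h'\theta_x^3-6\mu g^2h'\theta_x\\
&=\partial_x\Big(\tfrac32h''\theta_x^2-N^2(3\mu h^2-2h^3)\Big).
\end{align*}
As $v^2=N^2h$, this is \eqref{vlaw}. Also $\int w^2=\int(\theta_x^2+g^2)$. So, with the same definition of $\mathcal E$,
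\begin{equation}\label{F2}
F=3(1-2\mu h)z_x^2-3\mu v^4+2N^{-2}v^6,\qquad\mathcal E=\int\big(z_x^2-\mu v^4\big).
\end{equation}

The rest of the argument is the same for $k=1$ and $k=2$. By \eqref{vlaw} and conservation of $\|w\|_2$, the quantity $\mathcal E$ is constant in time. Since $|z|\le2N^{1/2}$, we have $|v-z|\lesssim N^{-1}|z|$. Then \eqref{F1} and \eqref{F2} give
\[
|F|\lesssim z_x^2+|z|^{k+2},\qquad\big|\mathcal E-\|z_x\|_2^2\big|\lesssim\int|z|^{k+2}.
\]
Because $\|z\|_2\le2\|f\|_2\le2$, for any $\varepsilon>0$ we have
\[
\int|z|^{k+2}\le\|z\|_2^{2+k/2}\|z_x\|_2^{k/2}\le\varepsilon\|z_x\|_2^2+C_\varepsilon\|f\|_2^2 .
\]
Conservation of $\mathcal E$ thus implies $\|z_x(t)\|_2\lesssim\|z_x(0)\|_2+\|f\|_2$ for all $t$.

The symbol of $\partial_xA_N$ is bounded by $\min\{|\xi|,N\}$, and $N\|\Phi(z)\|_2\lesssim\|f\|_2\le K_N(f)$ by \eqref{small}. Hence
\[
\|z_x(0)\|_2\le K_N(f)+N\|\Phi(z(0))\|_2\lesssim K_N(f).
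\]
This bounds $\|F(t)\|_1$ as required. Finally, by \eqref{back},
\[
N\|w-v\|_2\le\|z_x\|_2+N\|\Phi(z)\|_2+N\|z-v\|_2\lesssim K_N(f),
\]
and \eqref{vbound} follows.
\end{proof}

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ for $|x|\le\frac12$ and $\chi=1$ for $|x|\ge1$.

\begin{prop}\label{tail}
Let $w$ be a Schwartz solution with $w(0)=f\in\mathcal V$. For $R>0$ and $0\le t\le T$,
\[
\int_{|x|>R}w^2(x,t)\,dx\lesssim\int_{|x|>R/2}f^2\,dx+\int\min\Big\{1,\frac{T\langle\xi\rangle^2}R\Big\}|\hat f|^2\,d\xi .
\]
\end{prop}

\begin{proof}
Let $N=(R/T)^{1/2}$. If $N<N_0$, the minimum is at least $N_0^{-2}$, and conservation of the $L^2$ norm suffices. Otherwise $R\ge1$, and the last integral equals $N^{-2}K_N(f)^2$. By \eqref{vlaw} and \eqref{vbound},
\[
\Big|\frac d{dt}\int\chi(x/R)v^2\,dx\Big|\lesssim R^{-3}\|v\|_2^2+R^{-1}\|F\|_1\lesssim\frac{K_N(f)^2}{TN^2}.
\]
Integrate in time, and use \eqref{vbound} to replace $v$ by $w$ at times $0$ and $t$.
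\end{proof}

\section{Decay Estimates for gKdV Solutions}

We first prove persistence on $[0,T]$, in a form that includes approximation by smooth solutions.

\begin{prop}\label{persist}
Let $s>0$, $s'\ge\max\{s,s_k\}$, and $u_0\in Z^{s',s}$. Let $w_n$ be Schwartz solutions whose data $f_n$ converge to $u_0$ in $Z^{s',s}$. Then $w_n\to u$ in $C([0,T];Z^{s',s})$. If $k\le2$, then also
\begin{equation}\label{upper}
\sup_{0\le t\le T}\int X^su^2(t)\lesssim\int X^su_0^2+\|u_0\|_{H^s}^2 .
\end{equation}
\end{prop}

\begin{proof}
After discarding finitely many terms, we have $f_n\in\mathcal V$, and $w_n\to u$ in $C([0,T];H^{s'})$. Convergence in the weighted norm will therefore follow from
\begin{equation}\label{tight}
\lim_{L\to\infty}\ \sup_n\sup_{0\le t\le T}\int_{|x|>L}|x|^sw_n^2(x,t)\,dx=0 .
\end{equation}

\emph{Case $s<1$:} Multiply the estimate of Proposition \ref{tail} by $R^{s-1}$, and integrate over $R>L$, where $L\ge0$. By Fubini's theorem,
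\[
\int_{|x|>2L}|x|^sw_n^2(t)\,dx\lesssim\int_{|x|>L/2}|x|^sf_n^2\,dx+\int\Omega_L|\hat f_n|^2\,d\xi,
\]
where
\[
\Omega_L(\xi)\equiv\int_L^\infty R^{s-1}\min\Big\{1,\frac{T\langle\xi\rangle^2}R\Big\}\,dR\le\frac{T^s\langle\xi\rangle^{2s}}{s(1-s)}.
\]
Taking $L=0$ and $n\to\infty$ gives \eqref{upper}. As $L\to\infty$, $\Omega_L\to0$ pointwise. Since $f_n$ converges in $Z^{s,s}$, the right side tends to zero uniformly in $n$. This is \eqref{tight}.

\emph{Case $s\ge1$:} As in \cite{NP}, we integrate \eqref{kato} against $X^s$. The first and third derivatives of this weight are $O(T^{-1}X^{s-1})$. So Lemmas \ref{gn}(i) and \ref{interp}(i) give
\[
\frac d{dt}\int X^sw_n^2\lesssim\frac1T\int X^{s-1}e_1(w_n)\lesssim\frac1T\Big(\int X^sw_n^2+\|w_n\|_{H^s}^2\Big).
\]
By Gronwall's inequality, $\int X^sw_n^2(t)$ is bounded uniformly in $n$ and $t$. When $k\le2$, Theorem \ref{exist}(iii) also gives \eqref{upper}.

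Let $\mathcal H$ be the Hilbert space with squared norm $\int X^{s-1}e_1(f)$. Lemma \ref{interp}(i), applied to $w_n-w_m$ with $\varepsilon$ arbitrarily small, shows that $w_n$ is a Cauchy sequence in $C([0,T];\mathcal H)$. Its values thus form a precompact subset of $\mathcal H$.

Now integrate \eqref{kato} against $X^s\chi(x/L)$, with $L\ge T$. The $w_n$ are uniformly bounded in $L^\infty$, so
\[
\int_{|x|>L}X^sw_n^2(t)\le\int_{|x|>L/2}X^sf_n^2+C\sup_{0\le t'\le T}\int_{|x|>L/2}X^{s-1}e_1(w_n(t')),
\]
with $C$ independent of $n$ and $L$. By precompactness, both terms tend to zero uniformly in $n$. This proves \eqref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u(\tau)\in Z^{s,s}$ for some $\tau\in I$. Translate so that $\tau=0$, and let $s'=\max\{s,s_k\}$. Schwartz functions are dense in $Z^{s',s}$. So, after scaling and reflection, Proposition \ref{persist} shows that $u$ is continuous in $Z^{s,s}$ on every compact subinterval of $I$. In particular (a) implies (b). Clearly (b) implies (a) and (c). If (c) holds, then after translation and scaling, Proposition \ref{converse} gives a time at which $u\in Z^{s,s}$. Hence (b) holds.

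For the last assertion, let $u_n$ be solutions with $u_n(0)\to u_0$ in $Z^{s',s}$. By Theorem \ref{exist}(i), they exist on $J$ for large $n$. Proposition \ref{persist}, applied to each $u_n$, gives Schwartz solutions $w_n$ with
\[
\|w_n(0)-u_n(0)\|_{Z^{s',s}}+\|w_n-u_n\|_{C(J;Z^{s',s})}\le1/n .
\]
The same proposition, applied to $u$, gives $w_n\to u$. So $u_n\to u$ in $C(J;Z^{s',s})$. This argument applies at every point of a neighborhood of $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $t>0$ and $u_0\ne0$. The statement is invariant under \eqref{scale}. So we may also assume that $t=T\ge1$ and $\|u_0\|_2\le\frac12$, with equality in at least one of these. Then $c\le1$. Put
\[
\alpha\equiv\int(cT+|x|)^su_0^2,\quad\beta\equiv\int(cT+|x|)^su^2(T),\quad\gamma\equiv T^s\|D_x^su_0\|_2^2 .
\]
We must show that $\beta\lesssim\alpha+\gamma$ and $\gamma\lesssim\alpha+\beta$.

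For every $\varepsilon>0$,
\begin{equation}\label{heis}
T^s\|u_0\|_2^2\le C_\varepsilon\alpha+\varepsilon\gamma .
\end{equation}
If $\|u_0\|_2=\frac12$, this holds because $c\approx1$. If $T=1$, it follows from
\begin{align*}
\|u_0\|_2&\le\|\Pi_Nu_0\|_{L^2(|x|<\delta)}+\|u_0-\Pi_Nu_0\|_2+\|u_0\|_{L^2(|x|>\delta)}\\
&\le C(\delta N)^{1/2}\|u_0\|_2+N^{-s}\gamma^{1/2}+\delta^{-s/2}\alpha^{1/2},
\end{align*}
by choosing $N$ large and then $\delta$ small.

If $\alpha+\gamma<\infty$, then \eqref{upper} and \eqref{heis} give
\[
\beta\lesssim T^s\int X^su^2(T)\lesssim\alpha+\gamma+T^s\|u_0\|_2^2\lesssim\alpha+\gamma .
\]
If $\alpha+\beta<\infty$, then Proposition \ref{converse} and Theorem \ref{exist}(iii) give
\[
\gamma\lesssim T^s\|u(t_*)\|_{H^s}^2\lesssim T^sM\lesssim\alpha+\beta+T^s\|u_0\|_2^2 .
\]
In particular $\gamma$ is finite, and \eqref{heis} with small $\varepsilon$ yields $\gamma\lesssim\alpha+\beta$.
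\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{gn}]
(i) For $\Lambda>0$, let $q=(|f|-\Lambda)_+$. Then
\[
|f|^{k+2}\le(2\Lambda)^kf^2+2^{k+2}q^{k+2}.
\]
Put $Y=\int\psi q^{k+2}$ and $\nu=\int q^{k/2}$. By the fundamental theorem of calculus and the Cauchy-Schwarz inequality,
\[
Y\le\nu\|\psi q^{k/2+2}\|_\infty\lesssim\nu\int\psi q^{k/2+1}(q+|q_x|)\lesssim\nu Y^{1/2}\Big(\int\psi e_1(f)\Big)^{1/2}.
\]
Thus $Y\lesssim\nu^2\int\psi e_1(f)$. If $k\le3$, then $\nu\le\Lambda^{k/2-2}\|f\|_2^2$. If $k\ge4$, then $H^{s_k}\subset L^{k/2}$. So $\nu$ is bounded on bounded subsets of $H^{s_k}$, and tends to zero uniformly on precompact ones as $\Lambda\to\infty$. Take $\Lambda=1$ for the first assertion, and $\Lambda$ large for the second.

(ii) Insert a smooth partition of unity $\zeta(x-m)$, $m\in\mathbb Z$, subordinate to the intervals $I_m=(m-1,m+1)$. On $I_m$, each derivative of $\psi\,\zeta(\cdot-m)$ is $O(\psi(m))$, and $\psi\approx\psi(m)$. Since $\sum a_l<2n$, integration by parts reduces us to terms in which every $a_l\le n$, without increasing $\sum a_l$. At most one $a_l$ can equal $n$.

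Put the two factors of highest order in $L^2(I_m)$, and the others in $L^\infty(I_m)$. With $\kappa=\frac1n(\sum a_l+\frac{d-2}2)<2$, the Gagliardo-Nirenberg inequality bounds each term by a constant times
\[
\psi(m)\|f\|_{H^n(I_m)}^\kappa\|f\|_{L^2(I_m)}^{d-\kappa}\le\psi(m)\|f\|_{H^n(I_m)}^\kappa\|f\|_{L^2(I_m)}^{2-\kappa}.
\]
Use $\|f\|_{H^n(I_m)}\lesssim\|\partial_x^nf\|_{L^2(I_m)}+\|f\|_{L^2(I_m)}$ and Young's inequality, and sum over $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interp}]
For $R=1,2,4,\dots$, choose smooth functions $\eta_R$, supported where $X\approx R$, with $\sum\eta_R^2=1$. As $T\ge1$, their derivatives can be bounded uniformly in $R$ and $T$. Their supports have bounded overlap. So for integers $n\ge0$ and real $r$,
\[
\int X^re_n(f)\approx\sum_RR^r\|\eta_Rf\|_{H^n}^2 .
\]
The maps $f\mapsto(\eta_Rf)_R$ and $(f_R)_R\mapsto\sum\eta_Rf_R$ are bounded between $H^n$ and $l^2H^n$, and their composition is the identity on $H^n$. By interpolation,
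\[
\|f\|_{H^s}^2\approx\sum_R\|\eta_Rf\|_{H^s}^2 .
\]
Both parts now follow by applying Plancherel's theorem to $\eta_Rf$, and using
\begin{align*}
R^{s-1}\langle\xi\rangle^2&\le\varepsilon R^s+\varepsilon^{1-s}\langle\xi\rangle^{2s}&&(s\ge1),\\
\langle\xi\rangle^{2s}&\le R^s+R^{s-m}\langle\xi\rangle^{2m}&&(0<s\le m).\qedhere
\end{align*}
\end{proof}

\end{document}
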